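# Spin Quantum Hall Effect: Critical Exponents of the Lyapunov Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents $\nu$ and $\mu$ of the spin quantum Hall transition are measured from Lyapunov exponents, which are averages of logarithms. Their known analytical values concern averaged conductances and Green's functions instead. We treat the Lyapunov exponents of the $SU(2)$ network rigorously. We prove that the typical localization length has the same exponent as the correlation length of bond percolation. We also extend the percolation mapping, with positive weights, to finite spin splitting $\Delta$. This gives a lower bound on the typical localization length throughout the scaling region, an exact formula for the sum of the Lyapunov exponents, and two-sided bounds on its crossover in $\Delta$. Inserting the percolation exponents gives $\nu=4/3$ and $\mu\ge 8/7$ for the smallest Lyapunov exponent, and $\mu=8/7$ for the flux response of the spectrum.

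## I. Introduction

At a quantum Hall plateau transition the localization length diverges with a universal exponent. The usual way to find this exponent is to put the Chalker–Coddington network [1] on a long cylinder of width $M$ and compute its smallest Lyapunov exponent $\gamma$. The length $1/\gamma$ describes the decay of transmission in a typical sample.

For the spin quantum Hall effect (SQHE) the links carry random $SU(2)$ matrices [2,3]. There are two relevant parameters: the energy $\varepsilon$, and the splitting $\Delta$, which breaks the class C symmetry. They define lengths $|\varepsilon|^{-\nu}$ and $|\Delta|^{-\mu}$. Topchyan, Nuding, Klümper and Sedrakyan [4] recently fitted $\gamma$ for $M\le180$ and obtained $\nu=1.331(3)$ and $\mu=1.151(2)$.

Gruzberg, Ludwig and Read [5] mapped the mean conductance at $\Delta=0$ to bond percolation and deduced $\nu=4/3$. The mapping was later rederived and extended to other low moments and to random networks [6–10]. It does not give the average of the logarithm of the conductance. By Jensen's inequality it bounds $1/\gamma$ only from above. This leaves open whether the mean is carried by rare samples, while typical samples localize on a much shorter scale.

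Bhardwaj, Gruzberg and Kagalovsky [11] computed the averaged node operator at $\Delta\neq0$. They obtained $\mu=8/7$ by identifying its most relevant term in an anisotropic limit, and observed that $\Delta$ acts there like a random phase. Rigorous work on the $U(1)$ network gives a Thouless formula, localization on cylinders, and localization far from the transition [12]. We know of no earlier proof of a sharp lower bound on the typical localization length near either transition.

In this paper we prove such a bound for the SQHE (Theorem 1), and we determine the crossover in $\Delta$ for the sum of the Lyapunov exponents (Theorem 2). Both theorems are stated in terms of percolation quantities and use no scaling hypothesis. The values of the percolation exponents enter only when the theorems are converted into numbers.

## II. The model

The nodes are the points $(i,j)$ with $i+j$ odd, $1\le i\le 2L$ and $j\in\mathbb Z/2M\mathbb Z$. Links join diagonal neighbors, so every unit cell contains one link. They run counterclockwise around the faces with even coordinates. Each end of the cylinder has $M$ input links and $M$ output links.

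Each link $e$ carries a spinor $\psi(e)$ and an independent Haar matrix $u_e\in SU(2)$. We label the channels of a node so that $k\to k$ is a left turn. The node matrix is $s=s_\uparrow\oplus s_\downarrow$, where

$$
s_\sigma=\begin{pmatrix} r_\sigma&t_\sigma\\-t_\sigma&r_\sigma\end{pmatrix},\qquad r_\sigma=(1+e^{2x_\sigma})^{-1/2},\qquad t_\sigma=(1+e^{-2x_\sigma})^{-1/2},
\tag{1}
$$

and $x_{\uparrow,\downarrow}=\varepsilon\pm\Delta/2$. This is the model of Ref. [4].

We assume $|\varepsilon|,|\Delta|\le1$ and $M\ge2$. Positive constants $c,C$ are independent of $\varepsilon,\Delta,M,L$, and $\asymp$ means equality up to such constants. All matrix norms are operator norms.

**Green's function.** Let $(U\psi)(e')=\sum_e s_{e'e}u_e\psi(e)$ and $G_\zeta=(1-\zeta U)^{-1}$, with $G=G_1$. We write $G(y,x)$ for the $2\times2$ block from link $x$ to link $y$, and $G[J,I]$ for the block from a set of links $I$ to a set $J$. The transmission matrix $\mathcal T$ is the block from left inputs to right outputs. To *cut* a link is to split it into an output followed by an input, with $u_e$ on the input.

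If $a$ is supported on inputs, $0<\zeta\le 1$ and $\psi=G_\zeta a$, then

$$\|\psi\|^2=\|a\|^2+\zeta^2(\|\psi\|^2-\|\psi_{\rm out}\|^2).$$

Hence every block of $G_\zeta$ from inputs to outputs is a contraction, for any unitary node matrices.

For the nodes (1), $U$ has spectral radius less than one in every realization. Indeed, an eigenvector with unimodular eigenvalue vanishes on all inputs and outputs. Since $r_\sigma t_\sigma\ne0$, it then vanishes column by column, starting from the left. The conclusion persists if some links are cut or have $u_e=0$, because such an eigenvector must vanish on those links too.

**Hulls.** Define

$$
p=\frac{t_\uparrow^2+t_\downarrow^2}{2},\qquad
\lambda_0=\frac{r_\uparrow r_\downarrow}{1-p},\qquad
\lambda_1=\frac{t_\uparrow t_\downarrow}{p}.
\tag{2}
$$

Then $|p-\frac12|\asymp|\varepsilon|$ and $1-\lambda_i\asymp\Delta^2$. At $\varepsilon=0$ we have $p=\frac12$ and $\lambda_0=\lambda_1=1/\cosh(\Delta/2)$.

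Give each node independently the state 1 (two right turns) with probability $p$, and the state 0 (two left turns) otherwise. The links then decompose into the hulls of square-lattice bond percolation, with law $\mathbb P_p$. For a union of hulls $H$ with $|H|$ links, let $w(H)$ be the product of $\lambda_{{\rm state}(v)}$ over the nodes $v$ that $H$ visits exactly once. Thus

$$
1-C\Delta^2|H|\le w(H)\le1 .
\tag{3}
$$

Let $\xi=\xi(p)$ be Kesten's characteristic length, with $\xi(\frac12)=\infty$. Let $\pi_2(r,R)$ be the probability at $p=\frac12$ that a hull crosses a square annulus with radii $r$ and $R$. This is the two-arm probability, and we put $\pi_2(R)=\pi_2(1,R)$. We use the following standard facts [13,14].

* **(P1)** Rectangles of fixed shape and size at most $\xi$ are crossed by an open path, and by a dual path, with probabilities bounded below (the RSW bounds). The probability that a hull crosses an annulus with radii $A\xi$ and $2A\xi$ tends to zero as $A\to\infty$, uniformly in $p$.
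* **(P2)** We have $\pi_2(r)\pi_2(r,R)\asymp\pi_2(R)$ and $c(r/R)^{1-c}\le\pi_2(r,R)\le C(r/R)^c$. The lower bound follows from the five-arm exponent 2 and Reimer's inequality. Arms can be separated and extended at constant cost. For $R\le\xi$, replacing $\frac12$ by $p$ changes $\pi_2$ by a bounded factor.

The relevant lengths are

$$
\ell_\Delta=\min\{R\in\mathbb N:\ \Delta^2R^2\pi_2(R)\ge1\},\qquad
\Lambda=\min(M,\xi,\ell_\Delta),
\tag{4}
$$

with $\ell_0=\infty$. From (P2),

$$
\sum_{j\le R}\pi_2(j)\le CR\,\pi_2(R),\qquad
\Delta^2R^2\pi_2(R)\le CR/\ell_\Delta\quad\text{for }R\le\ell_\Delta .
\tag{5}
$$

## III. Calculations

Let $T_1\ge\dots\ge T_{2M}$ be the eigenvalues of $\mathcal T^\dagger\mathcal T$. The Lyapunov exponents are $\gamma_j=-\lim_{L\to\infty}(\ln T_j)/2L$. The transfer matrices of successive column pairs are independent, identically distributed and bounded, with bounded inverses. The limits therefore exist almost surely and in mean. The quantity computed in Ref. [4] is

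$$
\gamma=\gamma_1=-\lim_{L\to\infty}\frac{\mathbb E\ln\operatorname{tr}\mathcal T^\dagger\mathcal T}{2L}.
\tag{6}
$$

We first map determinants to percolation at finite $\Delta$. The mapping shows that two nearby regions are coupled with a probability bounded below. We then raise this probability almost to one, which is what an average of logarithms requires.

### The mapping at finite splitting

Choose $\theta_i$ with $\cos2\theta_i=\lambda_i$. A *classical node* acts in the same way on both spins, by the matrix

$$
\begin{pmatrix}e^{\pm i\theta_0}&0\\0&e^{\mp i\theta_0}\end{pmatrix}
\ \text{ with probability }1-p,\qquad
\begin{pmatrix}0&e^{\pm i\theta_1}\\-e^{\mp i\theta_1}&0\end{pmatrix}
\ \text{ with probability }p .
\tag{7}
$$

The sign is chosen by a fair coin.

**Lemma 1.** *Let $0<\zeta<1$, and allow some links to be cut. Let $O$ be either $\ln|\det(1-\zeta U)|$ or $\det G_\zeta[J,I]$, where $I$ is a set of inputs and $J$ is an equally large set of outputs. Fix arbitrary unitary matrices at all nodes other than $v$, and on all links not touching $v$. Then the average of $O$ over the links of $v$ is unchanged when $v$ is replaced by a classical node and (7) is averaged as well.*

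*Proof.* Let $1,2$ be the incoming links of $v$ and $3,4$ the outgoing links. If an outgoing link is an output, give it a dummy Haar matrix. Conjugating $U$ by $u_3\oplus u_4$ leaves $O$ unchanged. After this, the four link matrices enter only through

$$\tilde s=(u_3\oplus u_4)\,s\,(u_1\oplus u_2).$$

Let $U_0$ be $U$ with $v$ removed. Then $\det(1-\zeta U)=\det(1-\zeta U_0)\det(1-\mathcal C\tilde s)$. Here $\mathcal C$ is $\zeta$ times an input-to-output block of $(1-\zeta U_0)^{-1}$, so $\|\mathcal C\|<1$.

By Jacobi's identity, $\det G_\zeta[J,I]$ is a linear combination of minors of $\tilde s$, multiplied by

$$\det(1-\mathcal C\tilde s)^{-1}=\sum_j\operatorname{tr}\operatorname{Sym}^j(\mathcal C\tilde s).$$

By Newton's identities, each term of $\ln\det(1-\mathcal C\tilde s)=-\sum_k\operatorname{tr}(\mathcal C\tilde s)^k/k$ is a combination of products $\operatorname{tr}\wedge^i(\mathcal C\tilde s)\,\operatorname{tr}\operatorname{Sym}^j(\mathcal C\tilde s)$. Both series converge uniformly. It therefore suffices to compare the averaged actions of $\tilde s$ on $\wedge(\mathbb C^4)\otimes\operatorname{Sym}(\mathbb C^4)$.

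This space consists of polynomials in anticommuting variables $f_{k\sigma}$ and commuting variables $b_{k\sigma}$, with $k=1,2$. As in Ref. [5], the Haar averages project each channel onto its singlets

$$
1,\qquad F_k=f_{k\uparrow}f_{k\downarrow},\qquad B_k=f_{k\uparrow}b_{k\downarrow}-f_{k\downarrow}b_{k\uparrow}.
$$

The projection sends $f_{k\uparrow}b_{k\downarrow}$ to $B_k/2$ and $f_{k\downarrow}b_{k\uparrow}$ to $-B_k/2$.

Take any node matrix $\alpha\oplus\beta$ with $\det\alpha=\det\beta=1$. Put $P_\alpha=-\alpha_{12}\alpha_{21}$, $P_\beta=-\beta_{12}\beta_{21}$ and $P=(P_\alpha+P_\beta)/2$. Applying the node and then projecting gives

$$
\begin{aligned}
&1\mapsto1,\qquad F_k\mapsto\sum_l\alpha_{lk}\beta_{lk}F_l,\qquad B_k\mapsto\sum_l\alpha_{lk}\beta_{lk}B_l,\\
&F_1B_2\mapsto(1-P)F_1B_2+P\,B_1F_2\quad\text{(and the same with }1\leftrightarrow2),\\
&F_1F_2\mapsto F_1F_2,\qquad B_1B_2\mapsto(1-2P)B_1B_2 .
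\end{aligned}
\tag{8}
$$

To check the second line, note that $f_{1\uparrow}f_{1\downarrow}f_{2\uparrow}b_{2\downarrow}$ contains both up fermions, which give $\det\alpha=1$. This monomial is sent to $\frac12(1-P_\beta)F_1B_2+\frac12P_\beta B_1F_2$. The other term of $F_1B_2$ gives the same with $\alpha$ in place of $\beta$. In $B_1B_2$, the two terms with parallel fermion spins contribute $\frac14(1-2P_\beta)$ and $\frac14(1-2P_\alpha)$. Each of the other two contributes $\frac14[(1-P_\alpha)(1-P_\beta)-P_\alpha P_\beta]$.

The map (8) is affine in $P$ and in the four products $\alpha_{lk}\beta_{lk}$. For the node (1), $P=p$, the diagonal products are $r_\uparrow r_\downarrow$, and the off-diagonal products are $t_\uparrow t_\downarrow$. For (7) the corresponding means are $p$, $(1-p)\cos2\theta_0$ and $p\cos2\theta_1$. These agree by (2). ∎

The lemma can be applied to one node after another. Along a hull of classical nodes a spinor acquires an $SU(2)$ matrix and a phase, and a determinant sees twice that phase. The two strands at a node carry opposite phases. Averaging the doubled total phase of a union of hulls $H$ over the signs in (7) therefore gives exactly $w(H)$.

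### A random distance

Define $d(x,y)=-\ln\|G(y,x)\|$. For sets of links, let $d(K_1,K_2)$ be the minimum over $x\in K_1$ and $y\in K_2$. The next lemma uses averaging over a single variable, in the spirit of Ref. [15].

**Lemma 2.** *For any links $x,y,z$ and $t>0$, each of the following events has probability at most $Ce^{-t/3}$:*

*(a) $d(x,y)<-t$;*

*(b) $d(x,z)>d(x,y)+d(y,z)+t$;*

*(c) $d(x,y)>t$, provided $y$ leaves the node that $x$ enters.*

*Bounds (a) and (b) also hold conditionally on all link matrices other than $u_x,u_y$. Moreover, $d(x,x)\le\ln2$ always.*

*Proof.* Fix all matrices except $u=u_y$. For $z\ne y$ the resolvent identity gives

$$
G(y,x)=(1-\rho u)^{-1}g,\quad G(z,y)=bu(1-\rho u)^{-1},\quad G(z,x)=a+bu(1-\rho u)^{-1}g .
\tag{9}
$$

The $2\times2$ matrices $a,b,g,\rho$ do not depend on $u$. Here $a$ and $g$ are $G(z,x)$ and $G(y,x)$ at $u_y=0$. The matrix $\rho$ is the return amplitude of the cut link $y$, so $\|\rho\|\le1$. In particular $G(y,y)=(1-\rho u)^{-1}$ has norm at least $\frac12$.

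Since $\det u=1$,

$$
\det(1-\rho u)\,G(z,x)=a\det(1-\rho u)+b(u-\operatorname{adj}\rho)g .
$$

A matrix element of the right side between unit vectors has the form

$$q(u)=a_0\det(1-\rho u)+\operatorname{tr}[E(u-\operatorname{adj}\rho)],\qquad \det E=0 .$$

We can choose the vectors so that $\|E\|=\|b\|\|g\|$, or so that $|a_0|=\|a\|$.

Write $q(u)=q_0+\operatorname{tr}(E'u)$, where $E'=E-a_0\rho$ and $q_0=a_0(1+\det\rho)-\operatorname{tr}(E\operatorname{adj}\rho)$. Expanding $\det E'$ gives

$$a_0q_0=a_0^2+\det E' .$$

Put $\Sigma=|q_0|+\|E'\|$. The identity implies $|a_0|\le\Sigma$, and hence $\|E\|\le2\Sigma$.

If $\|E'\|\le\Sigma/4$, then $|q|\ge\Sigma/4$ everywhere. Otherwise the real or imaginary part of $q$ is an affine function on $S^3\subset\mathbb R^4$ with gradient at least $\Sigma/4$. A coordinate on $S^3$ has bounded density, so in both cases $\mathbb P(|q|<\delta\Sigma)\le C\delta$.

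The special case $a_0=1$, $E=0$ gives the first bound below. The general case, with $|\det(1-\rho u)|\le4$, gives the second:

$$
\mathbb P\big(|\det(1-\rho u)|<\delta\big)\le C\delta,\qquad
\mathbb P\big(\|G(z,x)\|<\delta\max(\|a\|,\|b\|\|g\|)\big)\le C\delta .
\tag{10}
$$

Also $\|(1-\rho u)^{-1}\|\le2/|\det(1-\rho u)|$.

For (a), if $x=y$ then $g=1$. Otherwise, cutting $x$ as well gives $g=\tau u_x(1-\rho'u_x)^{-1}$, with contractions $\tau,\rho'$ independent of $u_x$. The first bound in (10), applied to each inverse, proves (a).

For (b), the case $z=y$ follows from (a). Otherwise $\|G(z,y)\|\|G(y,x)\|\le4\|b\|\|g\|/|\det(1-\rho u)|^2$, and we use both bounds in (10) with $\delta=Ce^{-t/3}$.

For (c), apply (10) to $G(y,x)$, averaging over the other link that enters the node. When its matrix is set to zero, $a=s_{yx}u_xG(x,x)$, which has norm at least $c$. ∎

### Coupling with positive probability

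Fix an integer $m\ge2$, and assume that $\Lambda$ is large depending on $m$. Put $n=\Lambda^2$ and $\kappa=30\ln n$.

Call a set $F$ of at most $n$ links *regular* if, for all $x,y,z\in F$,

$$d(x,y)\ge-\kappa\qquad\text{and}\qquad d(x,z)\le d(x,y)+d(y,z)+\kappa .$$

By Lemma 2, $F$ fails to be regular with probability at most $Cn^{-7}$, even conditionally on the matrices outside $F$.

Take a square of side $mk$ at distance at least $\Lambda$ from the ends of the cylinder, and divide it into $m^2$ squares of side $k$. Let $Q_1,Q_2$ be two of them. Let $K_i$ be the set of links in the outermost ring of cells of $Q_i$.

**Lemma 3.** *There are $c_m,q_m>0$ with the following property. If $k\le c_m\Lambda$, there is a deterministic set $F\supset K_1\cup K_2$ of at most $n$ links such that, for every value of the matrices outside $F$,*

$$\mathbb P\big(d(K_1,K_2)\le\kappa\ \big|\ u_e,\ e\notin F\big)\ge q_m .$$

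*Proof.* For a set $K$ of links, let $R^K$ be the block from the new inputs to the new outputs when $K$ is cut. It is a contraction, and summing over returns to $K$ gives $G[K,K]=(1-R^K)^{-1}$.

Write $R=R^{K_1\cup K_2}$ in blocks. Then $(1-R_{11})G[K_1,K_1]-R_{12}G[K_2,K_1]=1$. Multiplying on the right by $1-R^{K_1}$ gives

$$R^{K_1}-R_{11}=R_{12}\,G[K_2,K_1]\,(1-R^{K_1}).$$

On contractions of size $2|K_1|$ the determinant is Lipschitz with constant $2|K_1|$. So $X=\det R^{K_1}-\det R_{11}$ satisfies

$$
|X|\le\min\big(2,\ 4|K_1|\,\|G[K_2,K_1]\|\big).
\tag{11}
$$

Let $H$ be the union of the hulls through $K_1$ in planar percolation. Join the centers of $Q_1$ and $Q_2$ by a corridor of width comparable to $k$ and length at most $Cmk$. By (P1) and the Harris inequality, with probability at least some $q=q(m)>0$, one side of the corridor contains a lengthwise open crossing and the other a dual one. A hull runs between these crossings, so $\mathbb P_p(H\text{ meets }K_2)\ge q$. For bounded $k$ the same bound follows by prescribing the turns along a shortest directed path.

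Let $B$ be the square of side $Ak$ concentric with $Q_1$, where $A\ge4m$. Let $F$ consist of the links touching its nodes. Let $\mathcal E$ be the event that $H$ visits only nodes of $B$. If $Ak\le\Lambda/2$, then $B$ embeds in the cylinder and $|F|\le n$. By (P2) and (5),

$$
\mathbb P_p(\mathcal E^c)\le CA^{-c},\qquad
\Delta^2\,\mathbb E_p[|H|;\mathcal E]\le C\Delta^2Ak\sum_{j\le Ak}\pi_2(j)\le \frac{CAk}{\Lambda}.
$$

For the second bound, note that at most $CAk$ links of $F$ lie at distance $j$ from $K_1$, and each belongs to $H$ with probability at most $C\pi_2(j+1)$.

Now fix the matrices outside $F$. Use Lemma 1 to make every node of $B$ classical in both determinants of $X$, and let $\zeta\uparrow1$. On $\mathcal E$, the first determinant is the doubled total phase of $H$. The second equals the first if $H$ avoids $K_2$, and vanishes otherwise. Off $\mathcal E$, both are still determinants of contractions, whatever the network outside $B$ does. Hence, by (3),

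$$
\operatorname{Re}\mathbb E[X\mid u_e,\ e\notin F]\ \ge\ \mathbb E_p[w(H);\mathcal E,\ H\text{ meets }K_2]-2\mathbb P_p(\mathcal E^c)\ \ge\ q-CA^{-c}-\frac{CAk}{\Lambda}.
$$

Choose $A=A(m)$ large, and then $c_m$ small, so that the right side is at least $q/4$. Since $|X|\le2$, we have $|X|\ge q/8$ with conditional probability at least $q_m=q/16$. On that event, (11) provides a $2\times2$ block of $G[K_2,K_1]$ with norm at least $q/(32n^2)\ge e^{-\kappa}$. ∎

### Coupling with high probability

Say that a set of coordinates *certifies* an event $\mathcal A$ at a configuration if every configuration agreeing with it on that set lies in $\mathcal A$. For a finite product measure, the probability that $J$ pairwise disjoint sets certify $\mathcal A$ is at most $\mathbb P(\mathcal A)^J$. This is the van den Berg–Kesten–Reimer inequality [16], in its version for continuous variables [17].

We show that a very small transmission forces many disjoint barriers. Counting barriers is an idea from critical first-passage percolation [18]. The additional point here is that a barrier survives changes of the interference pattern around it.

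**Lemma 4.** *In the setting of Lemma 3, $\mathbb P\big(d(K_1,K_2)>C_m\kappa^2\big)\le Cn^{-7}$.*

*Proof.* Fix the matrices outside $F$, and let

$$\mathcal A=\{d(K_1,K_2)>\kappa\}\cup\{d(x,y)<-\kappa\text{ for some }x,y\in F\}.$$

Lemmas 2 and 3 give $\mathbb P(\mathcal A)\le1-q_m/2$. Let $J=\lceil14\,q_m^{-1}\ln n\rceil$, so that $\mathbb P(\mathcal A)^J\le n^{-7}$. It suffices to find $J$ disjoint certifying sets whenever $F$ is regular and $d(K_1,K_2)>10\kappa(J+1)$.

Put $f(e)=d(K_1,e)$. For $1\le j\le J$, split $F$ into

$$
F_-=\{f\le10\kappa j\},\qquad S_j=\{10\kappa j<f\le10\kappa(j+1)\},\qquad F_+=\{f>10\kappa(j+1)\}.
$$

The sets $S_j$ are disjoint, $K_1\subset F_-$ and $K_2\subset F_+$. Regularity gives $f(z)\le f(y)+d(y,z)+\kappa$. Therefore $d(F_-,F_+)>9\kappa$, and

$$\|G[F_+,F_-]\|\le ne^{-9\kappa}.\tag{12}$$

We claim that $S_j$ certifies $\mathcal A$. Change the matrices on $D=F_-\cup F_+$ arbitrarily, and mark the new quantities by primes. We may assume $\|G'(y,x)\|\le e^\kappa$ on $F$, since otherwise $\mathcal A$ already holds.

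Let $W=\bigoplus_e(u_e^{-1}u'_e-1)$, and define $W'$ by exchanging $u$ and $u'$. Since $U'=U(1+W)$,

$$
Y:=G(1-U')=1-(G-1)W,\qquad YG'=G,\qquad Y^{-1}=1-(G'-1)W' .
$$

Both $W$ and $W'$ are supported on $D$ and have norm at most 2. The last two identities therefore remain true when all matrices are restricted to $D$, as we now do. Then $\|G'\|\le ne^\kappa$ and $\|Y^{-1}\|\le5ne^\kappa$.

Let $Y_0$ and $G_0$ be $Y$ and $G$ with the block $[F_+,F_-]$ set to zero. By (12), $\|Y-Y_0\|\le2ne^{-9\kappa}$, so $\|Y_0^{-1}\|\le10ne^\kappa$. We have

$$G'=Y_0^{-1}G_0+Y_0^{-1}\big[(G-G_0)-(Y-Y_0)G'\big].$$

The first term is block triangular, and its $[F_+,F_-]$ block vanishes. The second has norm at most $30n^3e^{-7\kappa}<e^{-\kappa}$. Hence $d'(K_1,K_2)>\kappa$, and $\mathcal A$ holds. ∎

### The smallest Lyapunov exponent

**Theorem 1.** *For every $\eta>0$ there is $C_\eta$ such that, for all $|\varepsilon|,|\Delta|\le1$ and $M\ge2$,*

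$$\gamma(\varepsilon,\Delta,M)\le C_\eta\,\Lambda^{-1+\eta}.\tag{13}$$

*If $\Delta=0$, then also $\gamma\ge c/\Lambda$.*

*Proof.* Every node has one outgoing link on its right. So there is a directed zigzag path $x_0,\dots,x_{2L}$ from a left input to a right output. Since $\operatorname{tr}\mathcal T^\dagger\mathcal T\ge\|G(x_{2L},x_0)\|^2$,

$$\gamma\le\liminf_{L\to\infty}\frac{\mathbb E\,d(x_0,x_{2L})}{L} .$$

Write $d_+=\max(d,0)$. Lemma 2 and Minkowski's inequality give, for $i<j<l$,

$$
\big(\mathbb E\,d_+(x_i,x_j)^2\big)^{1/2}\le C(j-i),\qquad
\mathbb E\,d(x_i,x_l)\le\mathbb E\,d(x_i,x_j)+\mathbb E\,d(x_j,x_l)+C .
\tag{14}
$$

In particular $\gamma\le C$, so we may assume that $\Lambda$ is large.

Choose $m$ with $\ln2/\ln m\le\eta/2$. Let $\ell=m^N$ be the largest power of $m$ not exceeding $c_m\Lambda$. Take a square $Q$ of side $\ell$ at distance at least $\Lambda$ from the ends, and subdivide it repeatedly into $m^2$ equal squares, down to single cells.

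At most $C_mn$ ordered pairs of squares have a common parent. So, outside an event of probability $C_mn^{-6}$, the set $Q$ is regular and the bound of Lemma 4 holds for all these pairs. We work on the complement of that event.

Let $D_j$ be the maximum of $d_+(x,y)$ over links in a common square of side $m^j$ of the subdivision. Then $D_0\le\ln2$. If $x$ and $y$ lie in different squares with a common parent, we pass through the pair of links supplied by Lemma 4 and use regularity twice. This gives

$$D_{j+1}\le2D_j+C_m\kappa^2 .$$

Hence $D_N\le C_m2^N\kappa^2\le C_m\Lambda^{\eta/2}\ln^2\Lambda$.

The links $x_i$ and $x_{i+\ell-1}$ fit in a square of side $\ell$. By (14) and the Cauchy–Schwarz inequality, the exceptional event contributes at most $C_m\ell n^{-3}$ to their mean distance. Away from the ends we therefore have $\mathbb E\,d(x_i,x_{i+\ell-1})\le C_\eta\Lambda^\eta$. Adding these bounds with (14) gives

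$$\mathbb E\,d(x_0,x_{2L})\le C\Lambda+C_\eta\Lambda^\eta L/\ell .$$

Since $\ell\ge c_m\Lambda/m$, this proves (13).

The lower bound is the known consequence of the mapping [5,6]. At $\Delta=0$ each block of $G$ is a real multiple of an $SU(2)$ matrix, so $\operatorname{tr}G(y,x)^\dagger G(y,x)=2\det G(y,x)$. Lemma 1 gives

$$\mathbb E\operatorname{tr}\mathcal T^\dagger\mathcal T\le2M\,\mathbb P_p(\text{a hull joins the two ends}).$$

This probability is at most $C_Me^{-cL/\Lambda}$. If $M/\xi$ exceeds a large constant, this follows from the second part of (P1) by the usual Peierls argument on blocks of size $A\xi$. Otherwise, each slab of length comparable to $\Lambda$ contains an open circuit around the cylinder with probability at least $c$, and no hull crosses such a circuit. Jensen's inequality in (6) gives $\gamma\ge c/\Lambda$. ∎

### The sum of the Lyapunov exponents

Thread a flux $\phi$ through the cylinder by multiplying the link matrices in one lengthwise row by $e^{\pm i\phi}$, according to their direction around the cylinder. Lemma 1 is unaffected, since fixed phases can be absorbed in $U_0$ and $\mathcal C$. Define the dimensionless flux response

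$$\Xi(\varepsilon,\Delta,M)=M\sum_{j=1}^{2M}\big[\gamma_j(\phi=0)-\gamma_j(\phi=\pi/2)\big].$$

A closed hull $h$ has winding number $n_h\in\{0,\pm1\}$ around the cylinder. We say that it *wraps* if $n_h\neq0$.

**Theorem 2.** *The Lyapunov exponents satisfy*

$$
\sum_{j=1}^{2M}\gamma_j(\phi)=-M\ln(r_\uparrow r_\downarrow t_\uparrow t_\downarrow)+\lim_{L\to\infty}\frac1{2L}\,\mathbb E_p\sum_{h\ \rm closed}w(h)\cos(2\phi n_h).
\tag{15}
$$

*Moreover, $\Xi(0,0,M)\asymp1$ and*

$$
\Xi(0,0,M)-\Xi(0,\Delta,M)\asymp\min\big(1,\ \Delta^2M^2\pi_2(M)\big).
\tag{16}
$$

*Proof.* By Jacobi's identity, $\pm\det\mathcal T\,\det(1-U)$ is the minor of $1-U$ with the rows of the left inputs and the columns of the right outputs deleted. At each node, pair the row of the right-moving outgoing link with the column of the right-moving incoming link. Pair the row of every left-moving link with its own column. Order the pairs from left to right, with left-movers first in each layer.

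The minor is then block triangular. Its diagonal blocks are identities, together with one block $\pm\operatorname{diag}(r_\uparrow,r_\downarrow)u_e$ or $\pm\operatorname{diag}(t_\uparrow,t_\downarrow)u_e$ per node. The two types alternate between columns of nodes. Hence

$$\ln|\det\mathcal T|=ML\ln(r_\uparrow r_\downarrow t_\uparrow t_\downarrow)-\ln|\det(1-U)| .$$

Now make all nodes classical. Then $\det(1-\zeta U)$ is a product over closed hulls of $\det(1-\zeta^{|h|}e^{i\chi_h}u_h)$. Here $u_h$ is Haar distributed, and $\chi_h$ is $\phi n_h$ plus the phases from (7). Since $\mathbb E\operatorname{tr}u_h^k=-\delta_{k,2}$ for $k\ge1$,

$$\mathbb E\ln|\det(1-\zeta U)|=\tfrac12\,\mathbb E_p\sum_{h\ \rm closed}\zeta^{2|h|}w(h)\cos(2\phi n_h).$$

We may let $\zeta\uparrow1$, because by compactness the spectral radius of the original $U$ is uniformly less than one at fixed $M,L$. Dividing by $L$ gives (15).

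Set $\varepsilon=0$, and let $N(h)$ count the nodes that $h$ visits exactly once. Then $1-w(h)\asymp\min(1,\Delta^2N(h))$. On the infinite cylinder, let $\mathcal W$ be the set of wrapping hulls whose leftmost column lies in a fixed slab of length $6M$. Hulls on the cylinder have exponentially decaying lengths, so (15) and translation invariance give

$$
\Xi(0,0,M)\asymp\mathbb E|\mathcal W|,\qquad
\Xi(0,0,M)-\Xi(0,\Delta,M)\asymp\mathbb E\sum_{h\in\mathcal W}\min(1,\Delta^2N(h)).
\tag{17}
$$

For the upper bounds, each $h\in\mathcal W$ crosses one of a bounded number of annuli of size comparable to $M$. The RSW bounds and the van den Berg–Kesten inequality give $\mathbb E|\mathcal W|\le C$. A given node lies on a wrapping hull with probability at most $C\pi_2(M)$. By translation invariance, $\mathbb E\sum_{h\in\mathcal W}N(h)\le CM^2\pi_2(M)$.

For the lower bounds, let $Z$ be the sum of $N(h)$ over the wrapping hulls contained in the slab. Take a link at a node $v$ in the middle third of the slab. By arm extension in (P2), the following has probability at least $c\pi_2(M)$: the open side of the link is connected to an open circuit around the cylinder in the left third, and its dual side to a dual circuit in the right third. The hull through the link then separates the two circuits, so it wraps and stays in the slab.

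If this hull visits $v$ twice, flip the state of $v$. The hull splits into two loops, each visiting $v$ once, and one of them wraps. The flip preserves $\mathbb P_{1/2}$. Summing over $v$ gives $\mathbb EZ\ge cM^2\pi_2(M)$.

For two nodes $v,v'$, put $r=\min(|v-v'|+1,M)$. Both lie on wrapping hulls with probability at most $C\pi_2(r)^2\pi_2(r,M)\le C\pi_2(r)\pi_2(M)$. By (5),

$$\mathbb EZ^2\le C\big(M^2\pi_2(M)\big)^2 .$$

The Paley–Zygmund inequality now gives $Z\ge cM^2\pi_2(M)$ with probability at least $c$. On this event $\mathcal W$ is nonempty, and the sum in (17) is at least $\min(1,\Delta^2Z)$. This proves both lower bounds. ∎

### The exponents

The percolation exponents are

$$\pi_2(R)=R^{-1/4+o(1)},\qquad \xi(p)=|p-\tfrac12|^{-4/3+o(1)}.\tag{18}$$

Smirnov and Werner [19] proved them for the triangular lattice, using convergence of interfaces to SLE$_6$ and Kesten's relations [13]. For the square lattice, this convergence is a result of the recent preprints [20]. Theorems 1 and 2 do not depend on those preprints. The numerical values below use (18) for the square lattice.

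By (18), $\xi=|\varepsilon|^{-4/3+o(1)}$ and $\ell_\Delta=|\Delta|^{-8/7+o(1)}$. The theorems then give, uniformly in the stated ranges,

$$
\begin{aligned}
\gamma(\varepsilon,0,M)&=|\varepsilon|^{4/3+o(1)} &&(\varepsilon\to0,\ M\ge\xi),\\
\gamma(0,0,M)&=M^{-1+o(1)}&&(M\to\infty),\\
\gamma(0,\Delta,M)&\le|\Delta|^{8/7-o(1)} &&(\Delta\to0,\ M\ge\ell_\Delta),\\
\Xi(0,0,M)-\Xi(0,\Delta,M)&=\Delta^2M^{7/4+o(1)} &&(M\to\infty,\ M\le\ell_\Delta).
\end{aligned}
\tag{19}
$$

The first line gives $\nu=4/3$ for the quantity from which Ref. [4] estimated $\nu=1.331(3)$. The third gives $\mu\ge8/7$ for the divergence of the typical localization length.

The last line has the form $\Delta^2M^{2/\mu}$ of the leading term fitted in Ref. [4], with $\mu=8/7$ exactly. It holds at finite $\Delta$ on the isotropic lattice. If one exponent governs the crossover of both $\gamma$ and $\Xi$, as scaling theory assumes, then the excess of the estimate $1.151(2)$ over $8/7$ is a finite-size or fitting effect.

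## IV. Conclusion

We have proved that the typical localization length of the class C network diverges with the correlation-length exponent of percolation. Rare samples therefore do not change $\nu$. Spin splitting is exactly equivalent, for the determinants considered here, to opposite random phases on the two strands at each node. This yields the bound (13) in the whole scaling region, the sum rule (15), and the crossover (16) up to constants.

We have not proved the reverse inequality $\mu\le8/7$ for the smallest Lyapunov exponent. That would require a proof of localization between the two class A transitions at small $\Delta$. The factor $\Lambda^\eta$ in (13) leaves open whether $M\gamma$ stays bounded at the critical point, and the argument does not determine the irrelevant exponent $y$.
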